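\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[body={16.5cm,22.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem*{assG}{Assumption G$(p)$}
\newtheorem*{assM}{Assumption M}
\theoremstyle{definition}
\newtheorem{rems}[theor]{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\mf}{\mathfrak m}
\newcommand{\one}{\mathds 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\med}{\operatorname{med}}
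\newcommand{\Res}{\operatorname{Res}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Convergence rates for the stochastic double-porosity model]{Sharp convergence rates for the stochastic double-porosity model under weak geometric assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonhomme, Duerinckx, and Gloria proved qualitative homogenization of the double-porosity model for random inclusions that need not be uniformly bounded or separated, under an extension property from $H^1$ to $W^{1,p}$. We determine the rate of convergence in their theorem for mixing media, in the whole range $1<p\le2$. Once the effective matrix $\bar a$ is replaced by the homogenized matrix $\bar a_\e$ of the two-phase medium with conductivities $1$ and $\e^2$, the error in the whole space is $O(\e)$ for $d\ge3$ and $O(\e|\!\log\e|^{1/2})$ for $d=2$. Up to these terms, the error in their theorem is exactly of order $|\bar a_\e-\bar a|$. For $p<2$ this quantity can vanish arbitrarily slowly, even in periodic media.
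\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study the rate of homogenization for the double-porosity model, in which a conducting matrix contains many inclusions of size $\e$ and conductivity $\e^2$. Let $d\ge2$, let $F=\cup_nI_n\subset\R^d$ be a stationary random family of inclusions, and let $D$ be a bounded domain or the whole space. Write $\chi_\e$ for the indicator function of the union of those $\e I_n$ that are contained in $D$. The unknown $u_\e\in H^1_0(D)$ solves
\begin{equation}\label{eq:main}
u_\e-\nabla\cdot(1-\chi_\e+\e^2\chi_\e)\nabla u_\e=f,\qquad\text{in $D$}.
\end{equation}

The limit $\e\downarrow0$ was identified in~\cite{ADH,Allaire} for periodic inclusions, and in~\cite{BMP} for random inclusions that are uniformly bounded and separated. The same restrictions are made in the recent work~\cite{CCSV} on systems. They were lifted by Bonhomme, Duerinckx, and Gloria~\cite[Theorem~1.1]{BDG}. These authors assume that $H^1$ functions on the matrix have $W^{1,p}$ extensions for some $p>1$, and that $L^{p'}$ elliptic regularity holds in the inclusions. They show that almost surely
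\begin{equation}\label{eq:BDG}
u_\e\rightharpoonup\bar u+\E[v](f-\bar u),\qquad\text{weakly in $L^2(D)$},
\end{equation}
with $v$ and $\bar u$ recalled below. This theorem gives no rate. Their error estimate~\cite[Theorem~1.6]{BDG} requires $p=2$ and a uniform Poincar\'e inequality in the inclusions, and it \emph{assumes} that three correctors have bounded second moments. For bounded and separated inclusions, Bella, Capoferri, Cherdantsev, and Vel\v ci\'c~\cite{BCCV} obtained suboptimal growth estimates for the corrector. For regular periodic inclusions, sharp estimates are found in~\cite{CC}.

Corrector estimates are also known for other degenerate problems: on percolation clusters~\cite{AD,Dario}, under high moment conditions on the ellipticity~\cite{AN,BK,GQ}, and, with a small algebraic exponent, under a coarse-grained ellipticity condition~\cite{AK,AKL}. An extension property with $p$ close to $1$ is a much weaker kind of control than high moments, as it allows for bottlenecks whose resistance is barely integrable.

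In this article we quantify~\eqref{eq:BDG} for mixing media, for every $p>1$ and with no assumption on correctors.
\begin{enumerate}[---]
\item\emph{Optimal error estimates:}\\
After a renormalization of the effective matrix, the rates of the uniformly elliptic theory hold under the geometric assumptions of the qualitative theorem, see Theorem~\ref{th:main}.
\smallskip\item\emph{The renormalization is necessary:}\\
It gives the exact size of the error in~\eqref{eq:BDG}, see Corollary~\ref{cor:exact}, and this error can vanish arbitrarily slowly, see Theorem~\ref{th:slow}.
\end{enumerate}

\subsection{Quantitative error estimates}
Let $M:=\R^d\setminus F$ be the matrix. Let $\Hs$ be the space of stationary fields $\psi$ with $\E[\psi^2+|\nabla\psi|^2]<\infty$. The resonant profile $v\in\Hs$ vanishes in $M$, and its restriction to $I_n$ is the solution in $H^1_0(I_n)$ of $v-\triangle v=1$. It satisfies $0\le v\le1$. Given $1<p\le2$, we make the following geometric assumption. It follows from the assumptions H$_0$, H$_1(p)$, H$_2(p')$ of~\cite[Theorem~1.1]{BDG}, see Appendix~\ref{app}.

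\begin{assG}
The random open set $F$ is stationary and ergodic, its connected components $I_n$ are bounded Lipschitz domains, and $\vartheta:=\E[\one_M]>0$. Moreover, for some $C_0<\infty$:
\begin{enumerate}[(i)]
\item With probability tending to $1$ as $R\uparrow\infty$, every $\psi\in H^1_0(B_R)$ coincides in $M\cap B_R$ with some $\psi'\in W^{1,p}(B_R)$ such that
\begin{equation}\label{eq:ext-loc}
\Big(\fint_{B_R}|\nabla\psi'|^p\Big)^\frac1p\le C_0\Big(\fint_{B_R}\one_M|\nabla\psi|^2\Big)^\frac12.
\end{equation}
\item For every $\psi\in\Hs$ there is a stationary field $P\psi\in W^{1,p}_{\rm loc}(\R^d)$, equal to $\psi$ in $M$ (almost everywhere, and in the trace sense on each $\partial I_n$), such that
$\E[|\nabla P\psi|^p]^{1/p}\le C_0\E[\one_M|\nabla\psi|^2]^{1/2}$.
\item $\E[|\nabla v|^{p'}]<\infty$.
\end{enumerate}
\end{assG}

Ergodicity is quantified as follows.

\begin{assM}
The set $F$ has the law of $F_0+U$, where $U$ is uniform on $[0,1)^d$ and $F_0$ is $\Z^d$-stationary and independent of $U$. For all $k$ there is $C_k$ such that, for all $R\ge1$ and $x\in\R^d$,
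\[|\operatorname{Cov}(X,Y)|\le C_kR^{-k}\]
whenever $X$ and $Y$ are bounded by $1$ and are functions of $F_0\cap B_R(x)$ and $F_0\setminus B_{2R}(x)$, respectively.
\end{assM}

This covers periodic sets and sets with finite range of dependence. It also covers sets whose restriction to a unit ball is determined by an i.i.d.\ or Poisson noise within a random distance having all moments, such as the subcritical percolation models of~\cite[Examples~1.10]{BDG}.

For $0\le\e\le1$, set $a_\e:=\one_M+\e^2\one_F$ and define the symmetric matrix $\bar a_\e$ by
\[e\cdot\bar a_\e e:=\inf_{\psi\in\Hs}\E\big[a_\e|e+\nabla\psi|^2\big].\]
For $\e>0$ this is the usual homogenized matrix of $a_\e$, and we denote the usual correctors by $\varphi_{\e,i}$. With $m:=1-\E[v]\ge\vartheta$, let $\bar u_\e\in H^1_0(D)$ solve
\begin{equation}\label{eq:hom}
m\bar u_\e-\nabla\cdot\bar a_\e\nabla\bar u_\e=mf,\qquad\text{in $D$}.
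\end{equation}
The effective matrix and the limit in~\cite{BDG} are $\bar a:=\bar a_0$ and $\bar u:=\bar u_0$, and $\bar a_\e\downarrow\bar a$ as $\e\downarrow0$. We measure the error in the two-scale expansion by
\[\mathcal E_\e^2:=\E\Big[\|u_\e-\bar u_\e-v(\tfrac\cdot\e)(f-\bar u_\e)\|_{L^2(D)}^2+\|\nabla u_\e-(e_i+\nabla\varphi_{\e,i})(\tfrac\cdot\e)\partial_i\bar u_\e\|_{L^2(D\setminus\e F)}^2\Big],\]
with summation on repeated indices. Throughout the paper,
\[\mu_d(L):=1,\quad\beta:=0\quad\text{if $d\ge3$};\qquad\quad\mu_2(L):=\log^\frac12(2+L),\quad\beta>0\text{ is arbitrary}\quad\text{if $d=2$}.\]

\begin{theor}[Error estimates]\label{th:main}
Let $F$ satisfy Assumption~G$(p)$ for some $1<p\le2$, and Assumption~M. The following holds for all $\e$ small enough and all $f\in H^1(D)$.
\begin{enumerate}[(i)]
\item If $D=\R^d$, then
\[\mathcal E_\e\lesssim\e\,\mu_d(\tfrac1\e)\,\|f\|_{H^1(\R^d)}.\]
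\item Let $D$ be a bounded $C^3$ domain, and assume that $\sup\{\diam I_n:I_n\cap B_1\ne\varnothing\}$ has finite moments of all orders. Then $\mathcal E_\e\lesssim\e^{\frac12-\beta}\|f\|_{H^1(D)}$, and for all $h\in H^1(D)$,
\begin{equation}\label{eq:weak}
\E\bigg[\Big|\int_Dh\big(u_\e-\bar u_\e-\E[v](f-\bar u_\e)\big)\Big|\bigg]\lesssim\e^{1-\beta}\|f\|_{H^1(D)}\|h\|_{H^1(D)}.
\end{equation}
\end{enumerate}
\end{theor}

\subsection{The rate in the qualitative theorem}
Returning to the limit $\bar u$, we obtain two-sided bounds for every nonzero right-hand side.

\begin{cor}[Exact rate]\label{cor:exact}
Let $f\ne0$. In the setting of Theorem~\ref{th:main}(ii), for $\e$ small enough,
\[\e^{1-\beta}+\sup_{\|h\|_{H^1(D)}\le1}\E\bigg[\Big|\int_Dh\big(u_\e-\bar u-\E[v](f-\bar u)\big)\Big|\bigg]\ \simeq_f\ \e^{1-\beta}+|\bar a_\e-\bar a|.\]
In the setting of Theorem~\ref{th:main}(i), for $\e$ small enough,
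\[\e\mu_d(\tfrac1\e)+\E\Big[\|u_\e-\bar u-v(\tfrac\cdot\e)(f-\bar u)\|^2_{L^2(\R^d)}\Big]^\frac12\ \simeq_f\ \e\mu_d(\tfrac1\e)+|\bar a_\e-\bar a|.\]
\end{cor}

If $p=2$, then $|\bar a_\e-\bar a|\lesssim\e^2$ and the renormalization can be omitted; Appendix~\ref{app} gives a more general sufficient condition. With any loss of integrability in the extension, no rate is left in general.

\begin{theor}[Arbitrarily slow convergence]\label{th:slow}
Let $p<2$ be close enough to $2$, depending only on $d$, and let $\varpi(\e)\to0$ as $\e\downarrow0$. There is a periodic set $F$ (with a uniform random shift) with uniformly bounded inclusions, which satisfies the assumptions H$_0$, H$_1(p)$, H$_2(p')$ of~\cite{BDG}, and for which
\[|\bar a_\e-\bar a|\ge\varpi(\e)\qquad\text{for all $\e$ small enough}.\]
By Corollary~\ref{cor:exact}, the convergence~\eqref{eq:BDG} can thus be arbitrarily slow.
\end{theor}

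\begin{rems}$ $
\begin{enumerate}[(a)]
\item The rate $\e$ in Theorem~\ref{th:main}(i) cannot be improved. Indeed, for smooth separated periodic inclusions, the gradient estimate and Poincar\'e's inequality show that $u_\e-\bar u_\e-\e\varphi_{\e,i}(\frac\cdot\e)\partial_i\bar u_\e$ is constant on each perforated cell up to $o(\e)$ in $L^2$, while the corrector is not constant there. The factor $\mu_2$ is the sharp one for uniformly elliptic equations~\cite{GO,AKM}; we do not prove a matching lower bound for the present model.
\item The loss in the bound on $\mathcal E_\e$ in~(ii) comes from the boundary layer, as in~\cite{BDG}. By~\eqref{eq:weak}, it does not affect the weak convergence. The moment condition on diameters is only used to handle the inclusions that meet $\partial D$, which are removed in~\eqref{eq:main}.
\item Our estimates are in the mean, and the proofs use that the equation is scalar. On bounded domains we need a $C^3$ boundary, and for $d=2$ we lose $\e^{-\beta}$. We do not know whether G$(p)$(iii) can be dropped.
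\end{enumerate}
\end{rems}

\subsection{Corrector estimates and strategy of the proof}
The main ingredient is a corrector estimate that is uniform in the contrast. Fix a unit vector $e$, let $\varphi_\e$ be the corrector of $a_\e$ in the direction $e$, and set $q_\e:=a_\e(e+\nabla\varphi_\e)$. For $L\ge1$, let $\phi_L\in\Hs$ solve
\begin{equation}\label{eq:phiL}
L^{-2}a_\e\phi_L-\nabla\cdot a_\e(e+\nabla\phi_L)=0.
\end{equation}
For a stationary field $X$, let $\Sigma_X$ be the spectral measure of $X-\E[X]$, that is, the Fourier transform of its covariance function (summed over components for vector fields).

\begin{theor}[Correctors]\label{th:cor}
Let $F$ satisfy Assumption~G$(p)$ for some $1<p\le2$, except possibly for item~(iii), and Assumption~M. There is $\gamma$, with $\gamma>1$ if $d\ge3$ and $\gamma=1$ if $d=2$, such that, uniformly for $L\ge1$ and for $\e>0$ small enough,
\begin{equation}\label{eq:cor}
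\E[a_\e\phi_L^2]\lesssim\mu_d(L)^2,\qquad\E\big[a_\e|\nabla\phi_L-\nabla\varphi_\e|^2\big]+\Sigma_{q_\e}(B_{1/L})\lesssim L^{-2\gamma}.
\end{equation}
Moreover, if $\mathcal R\ge1$ is a stationary field and $\sup_{B_1}\mathcal R$ has finite moments of all orders, then
\begin{equation}\label{eq:cor-w}
\E\big[\mathcal R\,a_\e(\phi_L^2+|\nabla\phi_L|^2)\big]\lesssim L^\beta.
\end{equation}
\end{theor}

No large-scale regularity theory is used. In Section~\ref{sec:ext} we show that mixing improves the extension property: in the matrix, every field is the sum of a field with controlled $L^2$ gradient and of a remainder that is controlled in $L^{p_0}$, for any $p_0<p$. The proof uses good cubes as in percolation theory (cf.~\cite{AD}) and Lipschitz random radii as in~\cite{GNO}.

In Section~\ref{sec:cor} we estimate the bottom of the spectrum of the operator in the probability space, a viewpoint used e.g.\ in~\cite{Mourrat}. The iteration is inspired by Gloria and Otto~\cite{GO}: at each scale, homogenization with a small \emph{relative} error is combined with locality. The above remainder adds an absolute error, which is summable over the scales because $p>1$. Exact locality is obtained by averaging the wave equation in time, an idea taken from~\cite{Bauerschmidt,AR}.

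Section~\ref{sec:err} contains the two-scale expansion, and Section~\ref{sec:slow} the proof of Theorem~\ref{th:slow}. The latter rests on the mechanism behind the Lavrentiev gaps of Zhikov~\cite{Zhikov} and their fractal versions by Balci, Diening, and Surnachev~\cite{BDS}.

\subsection*{Notation}
We realize $F$ on its canonical probability space, with shifts $\tau_x$, and identify a stationary field with its value at the origin. We write $\Pm_0,\E_0$ for conditioning on $U$. We set $a:=a_\e$ and
\[\|X\|_s:=\E[|X|^s]^\frac1s,\qquad\|X\|_{a,s}:=\E[a|X|^s]^\frac1s,\qquad\|X\|_a:=\|X\|_{a,2}.\]
Implicit constants may depend on the law of $F$, on $D$, and on exponents, but never on $\e$ or on length scales. The notation $O(R^{-\infty})$ means $O(R^{-k})$ for all $k$. We fix an even probability density $\kappa\in C^\infty_c(B_1)$ and set $\kappa_L:=L^{-d}\kappa(\frac\cdot L)$. We let $\omega_L$ be the probability density proportional to $\exp(-|x|/L)$. A stationary field $X$ is \emph{$\ell$-local} if $X(x)$ is a function of $F\cap B_{C\ell}(x)$.

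\section{Self-improvement of the extension property}\label{sec:ext}

\subsection{Two consequences of mixing}

\begin{lem}\label{lem:mix}
Let $X$ be a real $\ell$-local field, with $\ell\ge1$.
\begin{enumerate}[(i)]
\item Assume $\fint_{B_\ell}|X|\lesssim1$ almost surely. Let $L\ge\ell$, and let $k_L$ be $\kappa_L$, $\omega_L$, or the normalized indicator function of a ball or cube of size $L$. Then $\E_0[|k_L*X-\E[X]|^s]^{1/s}\lesssim_s(\ell/L)^{1/2}$ for all $s<\infty$.
\item Assume $\fint_{B_\ell}X^2\lesssim1$ almost surely. Then $\Sigma_X$ has a smooth even density $S_X$ in $B_1$, and $|\nabla^jS_X|\lesssim_j\ell^{d+j}(\|X\|_2^2+\ell^{-4})$ for all $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Set $N:=L/\ell$ and tile $\R^d$ by cubes of side $\lceil\ell\rceil$, indexed by $z\in\Z^d$. Let $X_z$ be the average of $X-\E[X]$ on the tile $z$. It is bounded, and $\E_0[X_z]=0$ since the side is an integer. Up to a deterministic error $O(1/N)$, we have $k_L*X-\E[X]=\sum_zc_zX_z$ with $\sum_z|c_z|\lesssim1$ and $|c_z|\lesssim N^{-d}$. Expand the moment of order $2n$. If one index is at distance at least $C\sqrt N$ from all the others, the expectation of the product is $O(N^{-\infty})$. The other tuples form at most $n$ clusters of diameter $O(\sqrt N)$, so their total weight is $O(N^{-nd/2})$. As $d\ge2$, the claim follows.

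(ii) As $\hat\kappa\ge\frac12$ in $B_1$, we may replace $X$ by $X':=\kappa*X$, which is bounded by $C\ell^{d/2}$. Its covariance function is
\[\E\big[\operatorname{Cov}(X'(x),X'(0)\,|\,U)\big]+\operatorname{Cov}\big(\E_0[X'(x)],\E_0[X'(0)]\big).\]
The second term is $\Z^d$-periodic with mean zero, so its Fourier transform vanishes in $B_1$. The first is bounded by $\|X\|_2^2$, and by $C_k\ell^d|x|^{-k}$ for $|x|\ge C\ell$. It remains to integrate it against $|x|^j$.
\end{proof}

We shall use that $X\mapsto S_X(\xi)^{1/2}$ is a seminorm, and that $S_{\nabla\cdot X}(\xi)\le|\xi|^2S_X(\xi)$.

\subsection{A coarse extension without loss of integrability}

\begin{prop}\label{prop:ext}
Under the assumptions of Theorem~\ref{th:cor}, there is a (nonlinear) map $\psi\mapsto\tilde\psi$ on $\Hs$ such that, for all $1\le s<\infty$ and $1\le p_0<p$,
\begin{equation}\label{eq:ext}
\|\nabla\tilde\psi\|_2\lesssim\|\one_M\nabla\psi\|_2,\qquad\|\tilde\psi\|_s\lesssim\|\one_M\psi\|_s,\qquad\|\psi'-\tilde\psi\|_{p_0}\lesssim\|\nabla\psi'\|_p,
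\end{equation}
where $\psi'\in W^{1,p}_{\rm loc}(\R^d)$ is any stationary field equal to $\psi$ in $M$. Moreover, $\bar a$ is positive definite.
\end{prop}

\begin{proof}
For a cube $Q$ of side $R$, let $Q^+$ be the concentric ball of radius $dR$, and set
\[E_Q(\psi):=R\Big(\fint_{Q^+}\one_M|\nabla\psi|^2\Big)^\frac12.\]
We say that $Q$ is \emph{$(\eta,K)$-good} if $M$ has density at least $\vartheta/2$ in each of its $2^d$ children, and if for every $\psi\in H^1(Q^+)$ there is $c_Q\in\R$ with
\[\big|\{x\in M\cap Q:|\psi(x)-c_Q|>KE_Q(\psi)\}\big|\le\eta|Q|.\]
This event only depends on $F\cap Q^+$. By Lemma~\ref{lem:mix}(i), the density condition fails with probability $O(R^{-\infty})$. In Steps~1 and~2, bounds on $\Pm_0$ are uniform in $U$ and in the position of the cube.

\step1 Proof that for every $\eta>0$ there is $K$ such that $\Pm_0[Q\text{ is $(\eta,K)$-good}]\to1$ as $R\uparrow\infty$.

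By restriction, \eqref{eq:ext-loc} passes to slightly smaller balls with nearby centers. Hence, for fixed $K$, the following holds with $\Pm_0$-probability tending to $1$: the property~\eqref{eq:ext-loc} is valid in $Q^+$ with constant $2C_0$, and $M$ has density at least $\vartheta/2$ in each dyadic subcube of $Q$ of generation $K$. We claim that this implies goodness if the integer $K$ is large.

Rescale to $R=1$ and suppose that for arbitrarily large $K$ there are a set $M_K$ and a function $\psi$ contradicting the claim. Let $c$ be a median of $\psi$ on $M_K\cap Q$. Up to a change of sign, there is $t>KE_Q(\psi)$ with $|M_K\cap Q\cap\{\psi>c+t\}|>\eta/2$. Divide $(c,c+t)$ into $K$ equal open intervals, and pick one whose preimage in $Q$ has measure at most $1/K$. Truncating $\psi$ to this interval and normalizing, we obtain $\zeta_K:Q^+\to[0,1]$ with $\|\one_{M_K}\nabla\zeta_K\|_{L^2(Q^+)}\lesssim1$ and
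\[|Q\cap\{0<\zeta_K<1\}|\le\tfrac1K,\quad|M_K\cap Q\cap\{\zeta_K=1\}|\ge\tfrac\eta2,\quad|M_K\cap Q\cap\{\zeta_K=0\}|\ge\tfrac\vartheta4.\]
Multiply $\zeta_K$ by a cutoff equal to $1$ in $Q$, apply~\eqref{eq:ext-loc}, and truncate. This gives functions $\zeta_K':Q\to[0,1]$, bounded in $W^{1,p}(Q)$, with $\zeta_K'=\zeta_K$ in $M_K\cap Q$. Along a subsequence, $\zeta'_K\to\zeta\in W^{1,p}(Q)$ in $L^p$, and $\one_{M_K}$ converges weakly-* to a function bounded below by $\vartheta/2$. The three properties above show that $\zeta(1-\zeta)=0$, $\zeta\not\equiv0$, and $\zeta\not\equiv1$. This is impossible in $W^{1,p}(Q)$.

\step2 Proof that for every $\eta>0$ there is $K$ such that, for cubes of dyadic side $R$,
\begin{equation}\label{eq:good}
\Pm_0[Q\text{ is not $(\eta,KR^{2d})$-good}]=O(R^{-\infty}).
\end{equation}

Let $\eta'\le\eta<2^{-d-2}\vartheta$, and let $N$ be a large dyadic integer. In a cube of side $NR$, consider the $(2N-1)^d$ subcubes of side $R$ on a grid of mesh $R/2$. Two neighbors $Q,Q'$ have a common child. If both are $(\eta',K)$-good, their exceptional sets cannot cover its intersection with $M$, so
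\[|c_Q-c_{Q'}|\le K\big(E_Q(\psi)+E_{Q'}(\psi)\big).\]
Suppose that no two bad subcubes have centers at distance more than $3dR$. They then lie in a box of side $CR$, and the rest of the grid is connected since $d\ge2$. We sum the above inequality along paths, and add up the exceptional sets over a tiling by $N^d$ subcubes. This shows that the large cube is $(\eta'+CN^{-d},N^{2d}K)$-good, provided that it satisfies the density condition. By Assumption~M, the failure probabilities $\pi$ and $\pi'$ at the two scales satisfy
\begin{equation}\label{eq:renorm}
\pi'\le(2N)^{2d}\big(\pi^2+O(R^{-\infty})\big).
\end{equation}

Choose $N_n:=2^nN_0$ with $C\sum_nN_n^{-d}\le\eta/2$, and $R_{n+1}:=N_nR_n$ with a dyadic $R_0\ge N_0$, so that $N_n\le R_n$. Start from Step~1, with $\eta/2$, at the scale $R_0$. In terms of $y_n:=2\cdot4^d(2N_n)^{2d}\pi_n$, the estimate~\eqref{eq:renorm} gives $y_{n+1}\le\max(y_n^2,\alpha_n)$ with $\alpha_n=O(R_n^{-\infty})$. For $R_0$ large, $y_0$ and all $\alpha_n$ are at most $\frac12$. Then all $y_n$ are at most $\frac12$, and
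\[y_n\le\max\Big(2^{-2^{\lfloor n/2\rfloor}},\ \max_{j\ge n/2}\alpha_j\Big).\]
As $\log R_n\simeq n^2$, this is $O(R_n^{-\infty})$. For a dyadic $R\in[R_{n+1},R_{n+2})$, apply~\eqref{eq:renorm} once more with $N=R/R_n\le2R_n^2$. This proves~\eqref{eq:good}.

\step3 Random radii.

Let $C_1:=17d$. A radius $R\ge1$ is \emph{admissible} at $x$ if $|M\cap B_R(x)|\ge\frac\vartheta2|B_R|$, and if for all $\psi\in H^1_{\rm loc}(\R^d)$ there is $c\in\R$ with
\begin{equation}\label{eq:adm}
\big|\big\{y\in M\cap B_{3R}(x):|\psi(y)-c|>R^{3d}\|\one_M\nabla\psi\|_{L^2(B_{C_1R}(x))}\big\}\big|<2^{-d-2}\vartheta|B_R|.
\end{equation}
Let $r_0(x)-1$ be the supremum of $1$ and of the radii that are not admissible at $x$. By Lemma~\ref{lem:mix}(i), and by~\eqref{eq:good} for a cube of side between $8R$ and $16R$, the variable $\sup_{B_1}r_0$ has all moments. So does
\[r(x):=\operatorname*{ess\,sup}_y\big(r_0(y)-\tfrac1{2C_1}|x-y|\big).\]
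This field is stationary and $\frac1{2C_1}$-Lipschitz, and $r(x)\ge2$ is admissible at almost every $x$.

Define $r^t\le r$ in the same way, using only radii up to $t$. It is $t$-local and bounded by $t+1$. It coincides with $r$ in $B_R$ as soon as $r\le t$ in $B_{R+2C_1t}$. Taking for $t$ a small power of $R$ and applying Lemma~\ref{lem:mix}(i) to $(r^t/t)^{8d}$, we find
\[\Pm\Big[\fint_{B_R}r^{8d}>\E[r^{8d}]+1\Big]=O(R^{-\infty}).\]
Taking again a Lipschitz majorant, we obtain a stationary $\frac1{2C_1}$-Lipschitz field $r_*\ge2$, with all moments, such that
\begin{equation}\label{eq:rstar}
\fint_{B_{r_*(x)}(x)}r^{8d}\lesssim1.
\end{equation}
If $\varrho>0$ is stationary and $\frac12$-Lipschitz, then $|y|<\varrho(y)$ implies $\varrho(y)\simeq\varrho(0)$. Hence, for stationary $X\ge0$,
\begin{equation}\label{eq:fubini}
\E\Big[\fint_{B_{\varrho(0)}}X\Big]=\E\Big[X(0)\int\frac{\one_{|y|<\varrho(y)}}{|B_{\varrho(y)}|}\,dy\Big]\lesssim\E[X].
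\end{equation}

\step4 Conclusion.

Let $\med(x)$ be the smallest median of $\psi$ on $M\cap B_{r(x)}(x)$, and set
\[\tilde\psi:=\mathcal A\med,\qquad\mathcal AX(x):=\int\kappa(y)\,(\kappa*X)(x+r_*(x)y)\,dy.\]
For $|y-x|\le1$, the set $M\cap B_{r(y)}(y)$ is contained in $B_{3r(x)}(x)$, and it is more than twice as large as the exceptional set in~\eqref{eq:adm} with $R=r(x)$. So $|\med(y)-c|$ is below the threshold in~\eqref{eq:adm}, and
\[|\nabla(\kappa*\med)(x)|^2\lesssim r(x)^{8d}\fint_{B_{C_1r(x)}(x)}\one_M|\nabla\psi|^2.\]
By the Cauchy--Schwarz inequality and~\eqref{eq:rstar},
\[|\nabla\tilde\psi(x)|^2\lesssim\fint_{B_{r_*(x)}(x)}r^{-8d}|\nabla(\kappa*\med)|^2.\]
Two applications of~\eqref{eq:fubini} give the first bound in~\eqref{eq:ext}. The second one follows in the same way from $|\med(0)|\lesssim\fint_{B_r}\one_M|\psi|$ and $|\mathcal AX(0)|\lesssim\fint_{B_{2r_*}}|X|$.

For the third one, let $\mathcal M$ be the maximal function of $|\nabla\psi'|$, which satisfies $\|\mathcal M\|_p\lesssim\|\nabla\psi'\|_p$. Since $\med$ is also a median of $\psi'$, on a set of density at least $\vartheta/2$, Poincar\'e's inequality gives
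\[|\psi'-\med|\lesssim r\mathcal M,\qquad|\psi'-\mathcal A\psi'|\lesssim r_*\mathcal M.\]
We conclude by H\"older's inequality and the boundedness of $\mathcal A$ on $L^{p_0}(\Omega)$.

Finally, apply the same construction to $e\cdot x+\psi$. The result is $e\cdot x$ plus a stationary field, so its gradient has mean $e$. The first bound then gives $1\lesssim\E[\one_M|e+\nabla\psi|^2]$, that is, $\bar a>0$.
\end{proof}

Fix $1<p_0<p$. Using~\eqref{eq:ext} with $\psi'=P\psi$ in $M$ and with $\psi'=\psi$ in $F$, we get for $s\ge2$,
\begin{equation}\label{eq:rem}
\|\sqrt a(\psi-\tilde\psi)\|_{p_0}\lesssim\|\nabla\psi\|_a,\qquad\|\sqrt a(\psi-\tilde\psi)\|_s\lesssim\|\psi\|_{a,s}.
\end{equation}
Since $p_0>1$, we can fix $s\ge4$ so large that $\frac12=\frac\theta{p_0}+\frac{1-\theta}s$ with $\theta>\frac12$. Set $\delta:=\theta-\frac12\in(0,\frac12)$. As $-\theta+(1+\delta)(1-\theta)\le-\delta$, interpolation yields for all $L\ge1$,
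\begin{equation}\label{eq:N}
\|\psi-\tilde\psi\|_a\lesssim L^{-\delta}N_L(\psi),\qquad N_L(\psi):=\|\psi\|_a+L\|\nabla\psi\|_a+L^{-1-\delta}\|\psi\|_{a,s}.
\end{equation}

\section{Corrector estimates}\label{sec:cor}
We now prove Theorem~\ref{th:cor}. Local correctors are constructed in Section~\ref{sec:local}. They are used in Section~\ref{sec:onestep} to homogenize the resolvent, and the iteration is carried out in Section~\ref{sec:iter}.

\subsection{Spectral setting and local correctors}\label{sec:local}
Let $\Lc:=-a^{-1}\nabla\cdot a\nabla$ be the self-adjoint operator on $L^2(\Omega,a\Pm)$ with form domain $\Hs$. Let $b:=a^{-1}\nabla\cdot(ae)$, an element of the dual of $\Hs$. The resolvent $R_L:=(1+L^2\Lc)^{-1}$ is Markovian, hence a contraction for all the norms $\|\cdot\|_{a,t}$, and $\phi_L=L^2R_Lb$. By the spectral theorem there is a measure $\mf$ on $(0,\infty)$ such that
\[\|h(\sqrt\Lc)b\|_a^2=\int x^2h(x)^2\,d\mf(x),\qquad\|\nabla h(\sqrt\Lc)b\|_a^2=\int x^4h(x)^2\,d\mf(x).\]
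The field $\nabla\varphi_\e=\lim_{L\uparrow\infty}\nabla\phi_L$ corresponds to $h(x)=x^{-2}$, so $\mf$ has total mass $\|\nabla\varphi_\e\|_a^2\le1$.

For fixed $\e>0$ and $L$, the field $\phi_L$ is bounded, by De Giorgi's theorem. Testing~\eqref{eq:phiL} with $|\phi_L|^{t-2}\phi_L$ gives $L^{-2}\E[a|\phi_L|^t]\le\frac{t-1}4\E[a|\phi_L|^{t-2}]$, and for $t=4$ the same identity also bounds the gradient term. Thus
\begin{equation}\label{eq:Ls}
\|\phi_L\|_{a,t}\lesssim_tL\quad\text{for all $2\le t<\infty$},\qquad\|\phi_L\nabla\phi_L\|_a\le\|\phi_L\|_a.
\end{equation}

Choose an even $k\in C^\infty_c(-1,1)$ such that $\hat k(y):=\int k(t)\cos(ty)\,dt=1+O(y^6)$. For $\ell\ge1$, define
\[\phi^\ell:=\Lc^{-1}\big(1-\hat k(\ell\sqrt\Lc)\big)b,\qquad q^\ell:=a(e+\nabla\phi^\ell),\qquad b^\ell:=\hat k(\ell\sqrt\Lc)b,\]
so that $\nabla\cdot q^\ell=ab^\ell$. We add a subscript $i$ when $e=e_i$. These three fields are $\ell$-local, and almost surely
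\begin{equation}\label{eq:det}
\fint_{B_\ell}a\big(\ell^{-2}|\phi^\ell|^2+|e+\nabla\phi^\ell|^2+\ell^2|b^\ell|^2\big)\lesssim1.
\end{equation}
To see this, let $w(t):=\Lc^{-1}(1-\cos(t\sqrt\Lc))b$. The function $e\cdot x+w$ has locally finite energy and solves the wave equation $(a\partial_t^2-\nabla\cdot a\nabla)(e\cdot x+w)=0$ with data $(e\cdot x,0)$. This equation has propagation speed $1$, whatever $\e$. By the local energy inequality, $w(t)|_{B_R}$ only depends on $F\cap B_{R+|t|}$, and
\[\int_{B_R}a\big(|\partial_tw|^2+|e+\nabla w|^2\big)\le|B_{R+|t|}|.\]
It remains to note that $\phi^\ell=\int k(t)w(\ell t)\,dt$ and $\ell b^\ell=-\int k'(t)(\partial_tw)(\ell t)\,dt$. Finite speed of propagation also gives, for $\psi\in\Hs$, almost surely,
\begin{equation}\label{eq:cos}
\int_{B_R}a|\cos(t\sqrt\Lc)\psi|^2\le\int_{B_{R+|t|}}a\psi^2,
\end{equation}
since the cosine propagator on $\R^d$ is a contraction on $L^2(a\,dx)$.

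\subsection{Homogenization with a small relative error}\label{sec:onestep}
In this subsection $\ell:=L^{1-\delta}$. Set
\[\Theta(L):=L^{-\delta/8}+\sup_{|e|=1}\big(\ell\|b^\ell\|_a+\|\kappa_\ell*q^\ell-\bar a_\e e\|_2\big).\]
We claim that
\begin{equation}\label{eq:Theta}
\Theta(L)\to0\qquad\text{as $(L,\e)\to(\infty,0)$}.
\end{equation}
Indeed,
\[\ell^2\|b^\ell\|_a^2+\|q^\ell-q_\e\|_2^2\lesssim\int\frac{d\mf(x)}{1+\ell^2x^2}=\min_{\psi\in\Hs}\E\big[a(\ell^{-2}\psi^2+|e+\nabla\psi|^2)\big]-e\cdot\bar a_\e e,\]
and both terms on the right converge to $e\cdot\bar ae$ by monotonicity. Moreover $\nabla\varphi_\e$ is a minimizing sequence for $e\cdot\bar ae$ and $\|\one_Fq_\e\|_2\le\e$, so $q_\e$ converges in $L^2(\Omega)$ as $\e\downarrow0$. The mean ergodic theorem for its limit yields~\eqref{eq:Theta}.

\begin{lem}\label{lem:key}
For stationary $X\in L^4(\Omega)$, set $Y:=(\omega_L*X^2)^{1/2}$ and $n_L(X):=\|X\|_2+L^{-2}\|X\|_4$. Then
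\begin{equation}\label{eq:Y}
\ell^{-1}\|Y\phi^\ell\|_a+\|Y(e+\nabla\phi^\ell)\|_a\lesssim n_L(X),\qquad\ell\|Yb^\ell\|_a\lesssim\Theta(L)\,n_L(X).
\end{equation}
If $\psi,\zeta\in\Hs$ and $|\zeta|+L|\nabla\zeta|\lesssim Y$, then
\begin{equation}\label{eq:key}
\big|\E[\zeta(a\psi-\E[a]\tilde\psi)]\big|+\big|\E[\zeta(q^\ell\psi-\bar a_\e e\,\tilde\psi)]\big|+L\big|\E[\zeta ab^\ell\psi]\big|\lesssim\Theta(L)\,N_L(\psi)\,n_L(X).
\end{equation}
\end{lem}

\begin{proof}
Let $Z$ be $\ell$-local with $\fint_{B_\ell}|Z|^2\lesssim1$. Then $\omega_L*|Z|^2$ is bounded, and by Lemma~\ref{lem:mix}(i) it exceeds $\|Z\|_2^2+L^{-\delta/4}$ with probability $O(L^{-\infty})$. Therefore
\begin{equation}\label{eq:dec}
\|YZ\|_2=\E\big[X^2\,\omega_L*|Z|^2\big]^\frac12\lesssim(\|Z\|_2+L^{-\delta/8})\,n_L(X).
\end{equation}
With~\eqref{eq:det}, this gives~\eqref{eq:Y}. Next, let $V$ be one of $1$, $e+\nabla\phi^\ell$, and $Lb^\ell$. In each case $\frac\ell L\|YV\|_a\lesssim\Theta(L)n_L(X)$. We decompose
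\[\E[\zeta aV\psi]=\E\big[\zeta aV(\psi-\kappa_\ell*\tilde\psi)\big]+\E\big[\tilde\psi\big(\kappa_\ell*(\zeta aV)-\zeta\,\kappa_\ell*(aV)\big)\big]+\E\big[\tilde\psi\zeta\,\kappa_\ell*(aV)\big].\]
By~\eqref{eq:ext} and~\eqref{eq:N}, we have $\|\psi-\kappa_\ell*\tilde\psi\|_a\lesssim\frac\ell LN_L(\psi)$. As $Y$ varies by a bounded factor on balls of radius $L$, the commutator in the second term is at most $C\frac\ell L\kappa_\ell*(Ya|V|)$. So the first two terms are bounded by the right-hand side of~\eqref{eq:key}.

For the last term we apply~\eqref{eq:dec} to $Z=\kappa_\ell*a-\E[a]$ and to $Z=\kappa_\ell*q^\ell-\bar a_\e e$. Both satisfy $\|Z\|_2\lesssim\Theta(L)$. This settles the first two choices of $V$. For the third, the last term equals $-L\,\E[\nabla(\tilde\psi\zeta)\cdot(\kappa_\ell*q^\ell-\bar a_\e e)]$, and $L|\nabla(\tilde\psi\zeta)|\lesssim Y(|\tilde\psi|+L|\nabla\tilde\psi|)$.
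\end{proof}

Let $\bar R_L:=(1-L^2\E[a]^{-1}\nabla\cdot\bar a_\e\nabla)^{-1}$. It acts on stationary fields by convolution with a probability density. Recall that $\bar a_\e\ge\bar a>0$.

\begin{lem}\label{lem:hom}
For every $\eta>0$, if $L$ is large enough and $\e$ is small enough, then for all $g\in\Hs$ the field $\psi:=R_Lg$ satisfies
\[\|\tilde\psi-\bar R_L\tilde g\|_2\le\eta N_L(g).\]
\end{lem}

\begin{proof}
Write $N:=N_L(g)$ and note that $N_L(\psi)\le N$. For $0<t<1$, set
\[X_0:=\tilde\psi-\bar R_L\tilde g,\qquad X:=\bar R_LX_0,\qquad\zeta:=\kappa_{tL}*X.\]
By~\eqref{eq:ext}, $\|X_0\|_2+L\|\nabla X_0\|_2+n_L(X)\lesssim N$. Also $L^j|\nabla^j\zeta|\lesssim_tY$ for $j\le3$. We test the equation $a(\psi-g)=L^2\nabla\cdot a\nabla\psi$ with $\zeta+\phi^\ell_i\partial_i\zeta$ and integrate by parts:
\[\E[a(\psi-g)\zeta]-L^2\E\big[\psi(ab_i^\ell\partial_i\zeta+q_i^\ell\cdot\nabla\partial_i\zeta)\big]=-\E\big[a\phi_i^\ell\big((\psi-g)\partial_i\zeta+L^2\nabla\psi\cdot\nabla\partial_i\zeta\big)\big].\]
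By~\eqref{eq:Y}, the right-hand side is $O_t(\frac\ell LN^2)$. Applying~\eqref{eq:key} to each term on the left, we get
\[\big|\E[a]\,\E[(\tilde\psi-\tilde g)\zeta]-L^2\E[\tilde\psi\,\nabla\cdot\bar a_\e\nabla\zeta]\big|\lesssim_t\Theta(L)N^2.\]
By definition of $\zeta$, the expression on the left is $\E[a]\,\E[X_0\,\kappa_{tL}*X_0]$. Hence $\|X_0\|_2^2\le(Ct+C_t\Theta(L))N^2$. Choose $t$ small and use~\eqref{eq:Theta}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cor}}\label{sec:iter}
Let $\psi_j:=LR_L^jb$. By~\eqref{eq:Ls}, $\|\psi_j\|_{a,s}\lesssim1$ for $j\ge1$. We estimate
\[H(L):=\|\psi_3\|_a^2=\int\frac{L^2x^2}{(1+L^2x^2)^6}\,d\mf(x).\]
By dyadic summation, a bound $H(L)\lesssim L^{-2\gamma}$ implies $\mf((0,\frac1L])\lesssim L^{-2\gamma}$. Steps~2 and~3 below are only needed for the exact logarithm in dimension~$2$.

\step1 Proof that $H(L)\lesssim L^{-2\gamma}$, with $\gamma=1+\delta$ if $d\ge3$, and with any $\gamma<1$ if $d=2$.

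Let $K$ be a large constant, $\lambda:=L/K\ge1$, and $G:=\lambda ab^\lambda$. Constants denoted by $C$ or $\lesssim$ do not depend on $K$. We have $\|G\|_2^2\le\|\lambda b^\lambda\|_a^2\lesssim H(\lambda)$. Since $|1-\hat k(y)|\lesssim1\wedge y^6$,
\[H(L)=K\,\E[G\psi_6]+\int(1-\hat k(\lambda x))\frac{L^2x^2}{(1+L^2x^2)^6}\,d\mf(x)\le K\,\E[G\psi_6]+CK^{-4}H(\lambda).\]
As $\psi_4=R_L\psi_3$, we have $N:=N_L(\psi_4)\lesssim H(L)^{1/2}+L^{-1-\delta}$. Apply Lemma~\ref{lem:hom} twice with $\eta=K^{-3}$, and then~\eqref{eq:N}. For $L$ large and $\e$ small, depending on $K$, this gives $\|\psi_6-\bar R_L^2\tilde\psi_4\|_a\lesssim K^{-3}N$. Thus
\[|\E[G\psi_6]|\lesssim\big(\|\bar R_L^2G\|_2+K^{-3}H(\lambda)^\frac12\big)N.\]
The frequencies $|\xi|\ge1/\lambda$ contribute at most $CK^{-8}H(\lambda)$ to $\|\bar R_L^2G\|_2^2$, and $\E[G]=0$. By Young's inequality,
\begin{equation}\label{eq:rec}
H(L)\lesssim K^2\int_{|\xi|<1/\lambda}\frac{S_G(\xi)\,d\xi}{(1+L^2|\xi|^2)^4}+K^{-4}H(\lambda)+L^{-2-2\delta}.
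\end{equation}
As $G=\lambda\nabla\cdot q^\lambda$, the density $S_G$ vanishes to second order at $0$. Lemma~\ref{lem:mix}(ii) then gives $S_G(\xi)\lesssim\lambda^{d+2}|\xi|^2(H(\lambda)+\lambda^{-4})$, and~\eqref{eq:rec} becomes
\[H(L)\le CK^{-(d\wedge3)}H(L/K)+C_KL^{-2-2\delta}.\]
Since $2\gamma<d\wedge3$ and $H\le1$, the claim follows by choosing $K$ large and iterating.

\step2 Proof that, if $d=2$, the field $X:=\sqrt a\,\phi_L/L$ satisfies
\begin{equation}\label{eq:four}
\E\Big[\Big(\fint_{B_{3L}}X^2\Big)^2\Big]\lesssim L^{-2-\delta/16}.
\end{equation}

Let $\ell=L^{1-\delta}$ and $Y$ be as in Lemma~\ref{lem:key}, and use Step~1 with $\gamma=1-\delta/32$. It gives $n_L(X)\lesssim L^{-\gamma}$ and $\ell\|b^\ell\|_a+\|q^\ell-q_\e\|_2\lesssim\ell^{-\gamma}$. Comparing $q^\ell$ with $q^{\sqrt\ell}$ and using Lemma~\ref{lem:mix}(i), we also get $\|\kappa_\ell*q^\ell-\bar a_\e e\|_2\lesssim\ell^{-1/4}$. Hence $\Theta(L)\lesssim L^{-\delta/8}$.

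Note that $|\nabla Y|\le Y/(2L)$. Testing~\eqref{eq:phiL} with $Y^2\phi_L$ yields $L^{-1}\|Y\phi_L\|_a+\|Y\nabla\phi_L\|_a\lesssim\|Y\|_2=\|X\|_2$. With~\eqref{eq:Ls}, this shows that $N_L(Y\phi_L/L)\lesssim L^{-\gamma}$.

The difference $u:=\phi_L-\phi^\ell$ satisfies $L^{-2}a\phi_L-\nabla\cdot a\nabla u=ab^\ell$. We test this equation with $Y^2u$ and use $\nabla u\cdot\nabla(Y^2u)\ge-u^2|\nabla Y|^2$:
\[L^{-2}\|Y\phi_L\|_a^2\lesssim L^{-2}\|Y\phi^\ell\|_a^2+\|Yb^\ell\|_a\|Y\phi^\ell\|_a+\big|\E[Y^2ab^\ell\phi_L]\big|.\]
By~\eqref{eq:Y}, and by~\eqref{eq:key} with $\zeta=Y$ and $\psi=Y\phi_L/L$, the right-hand side is $O(\Theta(L)L^{-2\gamma})$. The left-hand side is $\E[X^2\,\omega_L*X^2]$, which controls the left-hand side of~\eqref{eq:four}.

\step3 Proof that $H(L)\lesssim L^{-2}$ if $d=2$.

Let $\chi:=\phi^{2L}-\phi^L$. Writing $ae_j=q_j^L-a\nabla\phi_j^L$, we find
\[e_j\cdot(q^{2L}-q^L)=\nabla\cdot(\chi q_j^L-\phi_j^La\nabla\chi)+W,\qquad W:=a\phi_j^L(b^{2L}-b^L)-a\chi b_j^L.\]
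After convolution with $\kappa_L$, the first term is the divergence of a bounded local field, so it does not contribute to the spectral density at $0$. To estimate $W$, note that for $\ell\in\{L,2L\}$,
\[\phi^\ell=(1+L^{-2}\Lc^{-1})\big(1-\hat k(\ell\sqrt\Lc)\big)\phi_L,\qquad L^2b^\ell=(1+L^2\Lc)\,\hat k(\ell\sqrt\Lc)\phi_L.\]
Both are integrals of $\cos(t\sqrt\Lc)\phi_L$ against measures on $[-2L,2L]$ with bounded total variation. By~\eqref{eq:cos} and~\eqref{eq:four}, we deduce $\|\kappa_L*W\|_2^2\lesssim L^{-2-\delta/16}$. Lemma~\ref{lem:mix}(ii) now gives
\begin{equation}\label{eq:S0}
S_{q^{2L}-q^L}(0)\lesssim L^{-\delta/16}.
\end{equation}
Summing over dyadic scales, $S_{q^\lambda}(0)\lesssim1$ for all $\lambda\ge1$. A Taylor expansion of the even function $S_G$ to fourth order therefore yields
\[S_G(\xi)\lesssim\lambda^2|\xi|^2+\lambda^6|\xi|^4\big(H(\lambda)+\lambda^{-4}\big).\]
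Inserting this in~\eqref{eq:rec}, we get $H(L)\le CK^{-4}H(L/K)+C_KL^{-2}$, and the claim follows.

\step4 Conclusion.

We have shown that $\mf((0,\frac1L])\lesssim L^{-2\gamma}$, with $\gamma=1+\delta<\frac32$ if $d\ge3$ and $\gamma=1$ if $d=2$. Hence
\[\|\phi_L\|_a^2=\int\frac{x^2\,d\mf(x)}{(L^{-2}+x^2)^2}\lesssim\mu_d(L)^2,\qquad\|\nabla\phi_L-\nabla\varphi_\e\|_a^2+\|q^L-q_\e\|_2^2\lesssim\int\frac{d\mf(x)}{(1+L^2x^2)^2}\lesssim L^{-2\gamma}.\]
By Lemma~\ref{lem:mix}(ii) and~\eqref{eq:S0}, the density $S_{q^{2\ell}-q^\ell}(\xi)$ is $O(\ell^{d-2\gamma})$ if $d\ge3$, and $O(\ell^{-\delta/16}+\ell^2|\xi|^2)$ if $d=2$. Summing the square roots over dyadic scales $\ell<L$, we get $S_{q^L}\lesssim L^{d-2\gamma}$ in $B_{1/L}$. So $\Sigma_{q_\e}(B_{1/L})\lesssim L^{-2\gamma}$, and~\eqref{eq:cor} is proved.

Finally, $\|\phi_{2L}-\phi_L\|_a\lesssim L^{1-\gamma}$ and $\|\phi_{2L}-\phi_L\|_{a,4}\lesssim L$. By interpolation and summation, $\|\phi_L\|_{a,t}^2\lesssim L^\beta$ for $t>2$ close enough to $2$. The bound~\eqref{eq:cor-w} follows from stationarity, H\"older's inequality, and the Caccioppoli inequality $\int_{B_1}a|\nabla\phi_L|^2\lesssim1+\int_{B_2}a\phi_L^2$.\qed

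\section{Proof of the error estimates}\label{sec:err}
In this section $\phi:=\phi_{1/\e}$, $q:=a(e+\nabla\phi)$, and $\mu:=\mu_d(1/\e)$. Thus $\nabla\cdot q=\e^2a\phi$.

\subsection{The flux and the resonant profile}
The exchange between the inclusions and the matrix is described by the linear functional
\[\Lambda(\psi):=\E[(1-v)\psi-\nabla v\cdot\nabla\psi].\]
The next lemma takes the place of the flux and inclusion correctors of~\cite{BDG}. Since $q$ is only square-integrable, it cannot be paired directly with the remainder $\psi-\tilde\psi$, and we use its equation instead.

\begin{lem}\label{lem:flux}
For all $\psi\in\Hs$,
\begin{equation}\label{eq:flux}
\big|\E[q\psi]-m^{-1}\Lambda(\psi)\,\bar a_\e e\big|\lesssim\mu\big(\e\|\psi\|_a+\|\nabla\psi\|_a\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:soft}
\|(1-v)\phi\|_2+\|\nabla(v\phi)\|_2\lesssim\mu.
\end{equation}
\end{lem}

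\begin{proof}
We split the proof into three steps.

\step1 Large scales.

Set $[X]^2:=\int(\e^2+|\xi|^2)^{-1}d\Sigma_X(\xi)$. By the spectral theorem for the shifts and~\eqref{eq:ext},
\begin{equation}\label{eq:neg}
\big|\E[(X-\E[X])\tilde\psi]\big|\lesssim[X]\big(\e\|\psi\|_a+\|\nabla\psi\|_a\big).
\end{equation}
Theorem~\ref{th:cor} gives $\|q-q_\e\|_2\lesssim\e$ and $[q_\e]\lesssim\mu$. Hence $[q]\lesssim\mu$ and $|\E[q]-\bar a_\e e|\lesssim\e$.

Let $v^\ell(x)$ be the value at $x$ of the resonant profile of the set $F\cap B_\ell(x)$. This field is $\ell$-local, and the comparison principle gives $0\le v-v^\ell\lesssim\exp(-c\ell)$. Applying Lemma~\ref{lem:mix}(ii) to $v^1$ and to $\exp(c\ell)(v^{2\ell}-v^\ell)$, we see that $\Sigma_v$ has a bounded density in $B_1$. Hence $[v]\lesssim\mu$.

\step2 Small scales, and proof of~\eqref{eq:flux}.

The field $\zeta:=\psi-P\psi$ is integrable by~\eqref{eq:ext}. It vanishes in $M$ and belongs to each $W^{1,p}_0(I_n)$. By G$(p)$(iii), the field $X:=(1-v)\zeta-\nabla v\cdot\nabla\zeta$ is integrable, and by the equation for $v$ it has zero integral on each $I_n$. Stationarity gives $\E[X]=\E[\sum_n\one_{0\in I_n}\fint_{I_n}X]=0$. So $\Lambda(\psi)=\Lambda(P\psi)$, and by~\eqref{eq:ext},
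\begin{equation}\label{eq:trace}
\big|\Lambda(\psi)-\E[(1-v)\tilde\psi]\big|\le\|P\psi-\tilde\psi\|_1+\|\nabla v\|_{p'}\|\nabla P\psi\|_p\lesssim\|\nabla\psi\|_a.
\end{equation}

Next, let $\rho:=|\psi-\tilde\psi|\wedge n$ and $E:=e+\nabla\phi$. Testing the equation for $\phi$ with $\phi\rho$ and dropping the massive term, we get
\[\E[a|E|^2\rho]\le\E[a|E|\rho]+\|\phi E\|_a\|\nabla\rho\|_a.\]
Since $2|E|\le1+|E|^2$, this yields $\E[a|E|\rho]\le\E[a\rho]+\|\phi E\|_a\|\nabla\rho\|_a$. By~\eqref{eq:Ls} and Theorem~\ref{th:cor}, $\|\phi E\|_a\lesssim\mu$. Using~\eqref{eq:ext} and~\eqref{eq:rem} and letting $n\uparrow\infty$, we obtain
\[\E\big[|q||\psi-\tilde\psi|\big]\lesssim\mu\|\nabla\psi\|_a.\]
Together with~\eqref{eq:trace} and Step~1, this shows that $\E[q\psi]-\E[\tilde\psi]\bar a_\e e$ and $\Lambda(\psi)-m\E[\tilde\psi]$ are both bounded by the right-hand side of~\eqref{eq:flux}. Eliminating $\E[\tilde\psi]$ gives~\eqref{eq:flux}.

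\step3 Proof of~\eqref{eq:soft}.

By~\eqref{eq:trace}, \eqref{eq:ext}, and~\eqref{eq:Ls}, we have $|\Lambda(\phi^2)|\lesssim\|\phi\|_a^2+\|\phi\|_a\lesssim\mu^2$. We test the equation for $\phi$ with $v\phi$, which vanishes outside the set $F$ where $a$ is constant. This gives $\E[v|\nabla\phi|^2+\phi\nabla v\cdot\nabla\phi]\le0$, and therefore
\[\E\big[(1-v)\phi^2+2v|\nabla\phi|^2\big]\le\Lambda(\phi^2)\lesssim\mu^2.\]
Finally, the identity $\Lambda(v\phi^2)=0$ reads $\E[\phi^2|\nabla v|^2]=\E[v(1-v)\phi^2-2v\phi\nabla v\cdot\nabla\phi]$. By Young's inequality, $\|\phi\nabla v\|_2\lesssim\mu$, and~\eqref{eq:soft} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Normalize $\|f\|_{H^1(D)}=1$. Elliptic regularity for~\eqref{eq:hom} gives $\|\bar u_\e\|_{H^3(D)}\lesssim1$. Below, stationary fields and their gradients are evaluated at $x/\e$. Let $A:=1-\chi_\e+\e^2\chi_\e$, so that $A\ge a$, and write
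\[\|\psi\|_\e^2:=\E\Big[\int_D\psi^2+A|\nabla\psi|^2\Big].\]
With $g:=f-\bar u_\e$, the expected approximations of $u_\e$ and of its flux are
\[z_0:=\bar u_\e+vg,\qquad J:=q_i\partial_i\bar u_\e+\e g\nabla v.\]

\step1 Proof that for all $\psi\in L^2(\Omega;H^1_0(D))$,
\begin{equation}\label{eq:res}
\E\big[|\Res(\psi)|\big]\lesssim\e\mu\|\psi\|_\e,\qquad\text{where}\quad\Res(\psi):=\int_D(z_0-f)\psi+J\cdot\nabla\psi.
\end{equation}

Multiplying $\psi$ by a random sign, it is enough to bound $\E[\Res(\psi)]$. An integration by parts gives
\[\Res(\psi)=-\int_D\big((1-v)g\psi-\e\nabla v\cdot\nabla(g\psi)\big)-\int_D\psi\,q_i\cdot\nabla\partial_i\bar u_\e-\e\int_D\psi\big(a\phi_i\partial_i\bar u_\e+\nabla v\cdot\nabla g\big).\]
The expectation of the last term is $O(\e\mu\|\psi\|_\e)$. For the others, we introduce the stationary fields
\[\Psi_{ij}(\omega):=\int_D(\psi\,\partial_{ij}\bar u_\e)(x,\tau_{-x/\e}\omega)\,dx,\qquad\nabla\Psi_{ij}(\omega)=\e\int_D\big(\nabla(\psi\,\partial_{ij}\bar u_\e)\big)(x,\tau_{-x/\e}\omega)\,dx.\]
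The formula for the gradient follows from a change of variables, after extending $\psi$ by zero. By the Minkowski and Cauchy--Schwarz inequalities, $\e\|\Psi_{ij}\|_a+\|\nabla\Psi_{ij}\|_a\lesssim\e\|\psi\|_\e$. Equation~\eqref{eq:hom} reads $mg=-(\bar a_\e)_{ij}\partial_{ij}\bar u_\e$. So the expectation of the first two terms is
\[m^{-1}(\bar a_\e)_{ij}\Lambda(\Psi_{ij})-e_j\cdot\E[q_i\Psi_{ij}],\]
and~\eqref{eq:res} follows from~\eqref{eq:flux}.

\step2 Proof of the bounds on $\mathcal E_\e$.

If $D=\R^d$, set $\eta:=1$ and $\mathcal B:=\varnothing$. Otherwise, let $\Gamma$ be the union of $\R^d\setminus D$ and of the inclusions $\e I_n\not\subset D$, and set $\eta:=1\wedge\e^{-1}\dist(\cdot,\Gamma)$ and $\mathcal B:=D\cap\{\eta<1\}$. Note that $A=a$ where $\eta>0$. Define
\[z:=\bar u_\e+\eta\big(vg+\e(1-v)\phi_i\partial_i\bar u_\e\big)\in H^1_0(D),\qquad T:=|z-z_0|^2+A^{-1}|A\nabla z-J|^2.\]
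By~\eqref{eq:main}, for all $\psi\in H^1_0(D)$,
\[\int_D(u_\e-z)\psi+A\nabla(u_\e-z)\cdot\nabla\psi=-\Res(\psi)-\int_D\big((z-z_0)\psi+(A\nabla z-J)\cdot\nabla\psi\big).\]
Take $\psi=u_\e-z$ and use~\eqref{eq:res}. Since $J=(e_i+\nabla\phi_i)\partial_i\bar u_\e$ in $\e M$ and $\|\nabla\phi_i-\nabla\varphi_{\e,i}\|_a\lesssim\e$, we obtain
\begin{equation}\label{eq:energy}
\mathcal E_\e^2+\|u_\e-z\|_\e^2\lesssim\e^2\mu^2+\E\Big[\int_DT\Big].
\end{equation}
Outside $\mathcal B$, we have $z-z_0=\e(1-v)\phi_i\partial_i\bar u_\e$ and
\begin{equation}\label{eq:bulk}
A\nabla z-J=a\big(v\nabla g-\nabla(v\phi_i)\partial_i\bar u_\e+\e(1-v)\phi_i\nabla\partial_i\bar u_\e\big).
\end{equation}
The first two terms vanish unless $a=\e^2$. Thus~\eqref{eq:soft} gives
\begin{equation}\label{eq:out}
\E\Big[\int_{D\setminus\mathcal B}T\Big]\lesssim\e^2\mu^2,
\end{equation}
which proves~(i).

In $\mathcal B$, we use that $|\nabla\eta|\le1/\e$ and $av^2\le\e^2$. Up to the terms already estimated in~\eqref{eq:out}, the quantity $T+|z-f|^2+A|\nabla z|^2$ is bounded there by $CW(|\nabla\bar u_\e|^2+g^2)$, where
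\[W:=1+|\nabla v|^2+\sum_ia(\phi_i^2+|\nabla\phi_i|^2).\]
Let $\mathcal R(y):=1+\sup\{\diam I_n:I_n\cap B_1(y)\ne\varnothing\}$, with $\sup\varnothing=0$. Every $x\in\mathcal B$ satisfies $\dist(x,\partial D)\le\e\mathcal R(x/\e)$. By the trace inequality, $\int_{\{\dist(\cdot,\partial D)\le t\}}w^2\lesssim t\|w\|_{H^1(D)}^2$ for all $t>0$. Using stationarity, \eqref{eq:cor-w}, and the Caccioppoli inequality $\int_{B_1}|\nabla v|^2\lesssim1$, we get
\begin{equation}\label{eq:layer}
\E\Big[\int_{\mathcal B}T+|z-f|^2+A|\nabla z|^2\Big]\lesssim\e^2\mu^2+\e\,\E[\mathcal RW]\lesssim\e^{1-\beta}.
\end{equation}
With~\eqref{eq:energy}, this proves the bound on $\mathcal E_\e$ in~(ii).

\step3 Proof of~\eqref{eq:weak}.

Let $\|h\|_{H^1(D)}=1$, and mark with a star the objects associated with the right-hand side $h$. Testing~\eqref{eq:main} with $z^*$ and subtracting the definition of $\Res^*(u_\e)$, we find
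\[\int_Dhu_\e-\int_Dfz_0^*=-\Res^*(u_\e)+\int_D\big((z_0^*-z^*)(u_\e-f)+(J^*-A\nabla z^*)\cdot\nabla u_\e\big).\]
As $\|u_\e\|_\e\le1$, the first term and the integral over $D\setminus\mathcal B$ are $O(\e\mu)$ in $L^1(\Omega)$, by~\eqref{eq:res} and~\eqref{eq:out}. By~\eqref{eq:energy} and~\eqref{eq:layer},
\[\E\Big[\int_{\mathcal B}|u_\e-f|^2+A|\nabla u_\e|^2\Big]\lesssim\e^{1-\beta}.\]
Combined with~\eqref{eq:layer} for $T^*$, this shows that the integral over $\mathcal B$ is $O(\e^{1-\beta})$ in $L^1(\Omega)$.

By symmetry of~\eqref{eq:hom}, $\int_Df\bar u_\e^*=\int_Dh\bar u_\e$. With $w:=\one_Df(h-\bar u_\e^*)$, this gives
\[\int_Dfz_0^*=\int_Dh\big(\bar u_\e+\E[v](f-\bar u_\e)\big)+\int_{\R^d}(v-\E[v])\,w.\]
The function $w$ is bounded in $BV(\R^d)$, so $|\hat w(\xi/\e)|\lesssim\e/(\e+|\xi|)$. The last integral is thus $O(\e[v])=O(\e\mu)$ in $L^2(\Omega)$, and~\eqref{eq:weak} follows.\qed

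\subsection{Proof of Corollary~\ref{cor:exact}}
The energy estimate for~\eqref{eq:hom} gives $\|\bar u_\e-\bar u\|_{H^1(D)}\lesssim_f|\bar a_\e-\bar a|$. Conversely, $m\int_Df\bar u$ is the maximum of $w\mapsto\int_D(2mfw-mw^2-\nabla w\cdot\bar a\nabla w)$ on $H^1_0(D)$. Choosing $w=\bar u_\e$, we get
\[m\int_Df(\bar u-\bar u_\e)\ge\int_D\nabla\bar u_\e\cdot(\bar a_\e-\bar a)\nabla\bar u_\e.\]
The matrix $\int_D\nabla\bar u_\e\otimes\nabla\bar u_\e$ converges to $\int_D\nabla\bar u\otimes\nabla\bar u$. The latter is positive definite, since a nonzero element of $H^1_0(D)$ cannot be constant in a direction. As $\bar a_\e-\bar a\ge0$, the right-hand side is at least $c_f|\bar a_\e-\bar a|$ for small $\e$. Both statements now follow from Theorem~\ref{th:main} and the triangle inequality, taking $h$ proportional to $f$ for the first lower bound.\qed

\section{Arbitrarily slow convergence}\label{sec:slow}
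We prove Theorem~\ref{th:slow}. The inclusions are lenses that are very thin along a Cantor set. For $\e=0$ they are perfect barriers, but for $\e>0$ they leak. The Cantor set is small enough for $W^{1,p}$ extensions to be bounded, and large enough to have positive capacity.

\step1 Construction and verification of the assumptions.

Write $x=(x',x_d)$ and $x'=(x_1,x'')$. Let $\mathcal C\subset[-\frac18,\frac18]$ be a self-similar Cantor set of dimension $\sigma\in(0,2-p)$. For $0<t\le\frac18$, set
\[h_t(x'):=(1-|x'|)_+\wedge\big(t+\dist(x_1,\mathcal C)\big),\qquad I(t):=\{|x_d|<h_t(x')\},\qquad Z:=\{|x'|<2,\,|x_d|<4\}.\]
The function $h_t$ is $1$-Lipschitz and $I(t)$ is a Lipschitz domain. For $k\ge2$, let $T_k(x):=2^{-k}e_1+2^{-k-4}x$. The sets $T_k(Z)$ are disjoint subsets of $(-\frac12,\frac12)^d$. Given thicknesses $t_k$ to be chosen, let $F_0$ be the $\Z^d$-periodic repetition of $\cup_kT_k(I(t_k))$. Its complement is connected and H$_0$ holds.

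We turn to H$_1(p)$. For $u\in H^1(Z)$, define $u_\pm(x):=u(x',\pm(h_t+|h_t\mp x_d|))$ on $Z':=Z\cap\{|x_d|<1\}$. These are the reflections of $u$ across the two faces of the lens. Since $u_+=u_-$ on $\{x_d=0,|x'|>1\}$,
\[\|\nabla u_\pm\|_{L^2(Z')}+\|u_+-u_-\|_{H^1(Z')}\lesssim\|\nabla u\|_{L^2(Z\setminus I(t))}.\]
In $I(t)$, set $Pu:=u_-+\frac{h_t+x_d}{2h_t}(u_+-u_-)$. It has the same trace as $u$, and $|\nabla Pu|\lesssim|\nabla u_+|+|\nabla u_-|+|u_+-u_-|/h_t$. In $I(t)$ we have
\[h_t^{-1}\lesssim\big|(1-|x'|,x_d)\big|^{-1}+\dist\big((x_1,x_d),\mathcal C\times\{0\}\big)^{-1}.\]
Each of these weights is a function of two variables, and is locally in $L^r$ for all $r<2-\sigma$. We take $r>p$, and use H\"older's inequality and the two-dimensional Sobolev inequality on slices. This gives $\|\nabla Pu\|_{L^p(I(t))}\lesssim\|\nabla u\|_{L^2(Z\setminus I(t))}$, uniformly in $t$. Rescaling by $T_k$ produces a factor $|T_k(Z)|^{1/p-1/2}$, so these estimates can be summed by H\"older's inequality. Both parts of H$_1(p)$ follow.

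The sets $I(t)$ satisfy an exterior cone condition, uniformly in $t$ and $\mathcal C$. Meyers' estimate up to the boundary, which follows from Gehring's lemma~\cite[Chapter~V]{Giaquinta}, thus provides $q_0=q_0(d)>2$ with the following property. If $w\in H^1_0(I(t))$ solves $cw-\triangle w=\nabla\cdot g$ with $0\le c\le1$, then $\|\nabla w\|_{L^q}\lesssim\|g\|_{L^q}$ for $2\le q\le q_0$. By scaling, H$_2(p')$ holds when $p'\le q_0$.

\step2 Proof that there are constants $c_k>0$ and $\theta_k(\e_*)>0$, independent of the sequence $(t_j)_j$, such that for all $0<\e_*\le\e\le1$,
\begin{equation}\label{eq:gap}
t_k\le\theta_k(\e_*)\quad\Longrightarrow\quad e_d\cdot(\bar a_\e-\bar a)e_d\ge c_k.
\end{equation}

The periodic mean-zero corrector $\varphi_{\e,d}$ is odd in $x_d$, so it vanishes for $x_d\in\{0,\frac12\}$. In the upper half-cell $a$ is nondecreasing in $x_d$, so $-\nabla\cdot a\nabla\varphi_{\e,d}=\partial_da\ge0$, and hence $\varphi_{\e,d}\ge0$ there. Let $\varphi:=2^{k+4}\varphi_{\e,d}\circ T_k$ and $t:=t_k$, and let $M^+:=Z\cap\{x_d>h_t(x')\}$.

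With $x_0:=-\frac18e_d$, consider the barrier $w(x):=c(|x-x_0|^{-d}-2^d)$. It is subharmonic in $\{x_d>0\}$ and positive only in $B_{1/2}(x_0)$. We choose $c=c(d)>0$ so that $|\nabla w|\le1/\sqrt2$ in $\{x_d>0\}$. The function $\zeta:=(w-\varphi)_+$ on $M^+$ vanishes outside $B_{1/2}(x_0)$. On the graph of $h_t$, the outer normal $\mathbf n$ of $M^+$ satisfies $\mathbf n_d\le-1/\sqrt2$, so $(e_d+\nabla w)\cdot\mathbf n\le0$. An integration by parts gives $\int_{M^+}(e_d+\nabla w)\cdot\nabla\zeta\le0$. Since $\varphi=w-\zeta$ on $\{\zeta>0\}$, we deduce
\[\int_{M^+}|e_d+\nabla\varphi|^2-\int_{M^+}|e_d+\nabla(\varphi+\zeta)|^2\ge\int_{M^+}|\nabla\zeta|^2.\]
As $t>0$, the function $\zeta$ has an odd extension in $H^1_0(Z)$. Adding its rescaling to $\varphi_{\e,d}$ gives a competitor for $\bar a$, and so
\begin{equation}\label{eq:gain}
e_d\cdot(\bar a_\e-\bar a)e_d\ge2^{-d(k+4)}\int_{M^+}|\nabla\zeta|^2.
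\end{equation}

Let $\nu$ be the normalized product of the Cantor measure on $\mathcal C$ and of Lebesgue measure on $\{|x''|<\frac18\}$. As $\nu(B_r(x'))\lesssim r^{d-2+\sigma}$, the measure $\nu\otimes\delta_0$ belongs to $H^{-1}(\R^d)$. Its translates $\nu\otimes\delta_t$ converge to it in $H^{-1}(\R^d)$ as $t\downarrow0$. Now $\varphi$ is odd, and the energy estimate gives $\|\varphi\|_{H^1(Z)}\le C_k/\e_*$. Hence $\int\varphi(x',t)\,d\nu\to0$ as $t\downarrow0$, uniformly in $\e\ge\e_*$ and in the other thicknesses.

On the support of $\nu$, we have $h_t=t$ and $|(x',t)-x_0|\le\frac13$, so that $w(x',t)\ge c(3^d-2^d)$. For $t\le\theta_k(\e_*)$ small enough, we get $\int\zeta(x',h_t(x'))\,d\nu\gtrsim1$. Flattening the graph and using again that $\nu\otimes\delta_0\in H^{-1}(\R^d)$, we see that this integral is at most $C\|\nabla\zeta\|_{L^2(M^+)}$. With~\eqref{eq:gain}, this proves~\eqref{eq:gap}.

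\step3 Conclusion.

Choose $\e_k\downarrow0$ such that $\varpi\le c_k$ on $(0,\e_k]$, and then $t_k:=\frac18\wedge\theta_k(\e_{k+1})$. For $\e\in[\e_{k+1},\e_k]$, the implication~\eqref{eq:gap} gives $|\bar a_\e-\bar a|\ge c_k\ge\varpi(\e)$.\qed

\appendix
\section{Discussion of the assumptions}\label{app}

\subsection{Comparison with~\cite{BDG}}
Assumption H$_0$ of~\cite{BDG} contains the first sentence of G$(p)$. The first part of H$_1(p)$, applied to the unit ball with $\e=1/R$, gives~\eqref{eq:ext-loc} for all large $R$. This implies G$(p)$(i), even if the threshold on $R$ is random. The second part of H$_1(p)$ is G$(p)$(ii); the equality on $\R^d\setminus F$ includes the traces on $\partial I_n$, as in the proof of~\cite[Lemma~2.1]{BDG}. Assumption H$_2(q)$ states that, for every unit ball $B$, any $u\in H^1_0(I_n)$ solving $u-\triangle u=\nabla\cdot g$ in $I_n\cap2B$ satisfies
\[\|\nabla u\|_{L^q(I_n\cap B)}\lesssim\|g\|_{L^q(I_n\cap2B)}+\|\nabla u\|_{L^2(I_n\cap2B)}.\]
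Take $q=p'$, $u=v$, $B=B_1$, and $g=x/d$, and sum the $q$-th powers over $n$. Since $q\ge2$ and $\int_{B_2}|\nabla v|^2\lesssim1$, we get $\int_{B_1}|\nabla v|^{p'}\lesssim1$, hence G$(p)$(iii).

\subsection{When the renormalization can be omitted}
If $p=2$, applying $P$ to a minimizing sequence for $\bar a$ gives competitors for $\bar a_\e$ whose gradients are bounded in $L^2(\Omega)$. So $|\bar a_\e-\bar a|\lesssim\e^2$.

More generally, suppose in addition to G$(p)$ and M that $\|\nabla P\psi\|_2^2\le\E[\mathcal R\one_M|\nabla\psi|^2]$ for a weight $\mathcal R$ as in~\eqref{eq:cor-w}. This is the estimate provided by local $H^1$ extensions with random constants. We use $P\phi_{1/\e}$ as a competitor for $\bar a_\e$, where $\phi_{1/\e}$ is built from the coefficient $a_{\e'}$. Theorem~\ref{th:cor} gives $e\cdot\bar a_\e e\le e\cdot\bar a_{\e'}e+C\e^{2-\beta}$, uniformly for small $\e'$. Letting $\e'\downarrow0$, we obtain $|\bar a_\e-\bar a|\lesssim\e^{2-\beta}$. In this case Theorem~\ref{th:main} holds with $\bar u$ in place of $\bar u_\e$.

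\end{document}
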